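# Selberg's formula by sliding one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For integer parameters, Selberg's integral counts certain words. We prove the product formula for their number by one double count, in which a letter slides along the word, followed by deletion of the first letter. This gives a short, self-contained proof of the main theorem of Haupt's *Combinatorial proof of Selberg's integral formula*. The same moves give an explicit bijection that needs no signed sets and no auxiliary set to be divided out.

## 1. The theorem and previous proofs

Fix integers $n\ge 0$ and $a,b,c\ge 1$. Consider an alphabet of distinct letters consisting of

- $n$ *markers* $x_1,\dots,x_n$;
- for each marker, $a-1$ *left tags* and $b-1$ *right tags*;
- for each unordered pair of markers, $2c$ *links*.

It has $N=n(a+b-1)+n(n-1)c$ letters. A *word* uses every letter exactly once. It is *legal* if every left tag is before its marker, every right tag is after its marker, and every link is between its two markers. The markers may appear in any order. Let $W_n(a,b)$ be the set of legal words. The parameter $c$ is fixed throughout.

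**Theorem 1.**
$$
|W_n(a,b)|=N!\prod_{j=0}^{n-1}\frac{(a+jc-1)!\,(b+jc-1)!\,((j+1)c)!}{(a+b+(n+j-1)c-1)!\;c!}. \tag{1}
$$

The legal words with markers in the order $x_1,\dots,x_n$ are exactly the topological orderings of Haupt's graph $G_S(n,a,b,c)$. His vertices $p_{i,k}$, $q_{i,k}$ and $r_{i,j,k}$ are our left tags, right tags and links. By symmetry, all $n!$ orders of the markers occur equally often. Dividing (1) by $n!$ therefore gives his main theorem [5, Theorem 1.5] in full:
$$
\operatorname{top}(G_S(n,a,b,c))=N!\prod_{j=0}^{n-1}\frac{(a+jc-1)!\,(b+jc-1)!\,((j+1)c-1)!}{(a+b+(n+j-1)c-1)!\,(c-1)!}.
$$

The connection with Selberg's integral is due to Stanley [10]; see also [6, §2]. Place the letters independently and uniformly in $[0,1]$, and condition on the positions $t_i$ of the markers. This gives
$$
\frac{|W_n(a,b)|}{N!}=\int_{[0,1]^n}\prod_i t_i^{a-1}(1-t_i)^{b-1}\prod_{i<j}|t_i-t_j|^{2c}\,dt .
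$$
So Theorem 1 is Selberg's formula for positive integer parameters. Our proof does not use this connection.

### Previous proofs

Selberg [7] evaluated the integral in 1944. The standard short analytic proofs are those of Aomoto [3], by integration by parts, and Anderson [1], by the Dixon–Anderson integral. All three are presented in [2, Chapter 8].

Stanley asked for a combinatorial proof of the case $a=b=1$ [9, Problem 27]. Kim and Oh [6] proposed an approach through Young books, allowing $2c$ to be odd, but left it open.

Haupt [5] gave a combinatorial proof for all positive integers $a,b,c$, and I know of no other. He follows Anderson, proving a discrete Dixon–Anderson identity by means of signed sets and generalised Vandermonde determinants. His argument includes a division, so it yields a bijection only after both sides are multiplied by a large auxiliary set [5, Remark 3.4 and §4].

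In related work, Shyntas [8] recently proved the Chan–Robbins–Yuen volume formula by a double count and a bijection on integer flows. That formula is a special case of the Morris identity, the constant-term counterpart of Selberg's formula.

### What is new

1. **A short counting proof of Theorem 1.** Section 2 is the entire proof and quotes no other result. It needs no Dixon–Anderson identity, determinants or signed sets. Compared with the analytic route, it also needs no passage to integrals, no differentiation or change of variables, and no limit to determine a constant.
2. **An explicit bijection** for (1), with no auxiliary set (Section 3).
3. **Odd numbers of links.** The proof in Section 2 works verbatim whenever $2c$ is a positive integer, reading $z!$ as $\Gamma(z+1)$. The odd case occurs in [6] and is not covered by [5].

The strategy is indebted to Aomoto. As an identity between integrals, Lemma 2 below is a known consequence of his method (see [2, Chapter 8]). Our slide corresponds to his integration by parts, and our swap to his symmetrisation. The new point is that the recurrence which preserves the number of letters can be proved by elementary moves on words. Its two sides are mirror images, so only one of them has to be worked out.

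## 2. The proof

We also use alphabets in which different markers have different numbers of tags. Legality is defined as before. Fix a numbering of the left tags of each marker, of its right tags, and of the links of each pair.

Call two markers $x,y$ *twins* if they have equally many left tags and equally many right tags. To *swap* twins is to exchange the names of

- $x$ and $y$;
- their corresponding tags;
- their corresponding links to each third marker.

All other letters, including the links between $x$ and $y$, keep their names. Swapping is an involution and preserves legality. In particular, $x$ precedes its twin $y$ in exactly half of the legal words.

For $0\le k\le n$, take the alphabet of $W_n(a,b)$, give one more left tag to each of $x_1,\dots,x_k$, and give one more right tag to each of $x_{k+1},\dots,x_n$. Let $A_k$ be the set of legal words on this alphabet. Thus $A_0=W_n(a,b+1)$ and $A_n=W_n(a+1,b)$.

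**Lemma 2.** For $1\le k\le n$,
$$
\bigl(a+(n-k)c\bigr)\,|A_{k-1}|=\bigl(b+(k-1)c\bigr)\,|A_k| .
$$

*Proof.* Put $x=x_k$. The two alphabets differ in one letter: $x$ has an extra left tag $p$ in $A_k$, and an extra right tag $q$ in $A_{k-1}$. Consider the legal words on the union of the two alphabets. Call the tags and links of $x$ its *stops*. For a stop $e$, let $L_e$ be the set of these words in which $e$ is immediately left of $x$, and $R_e$ the set in which $e$ is immediately right of $x$.

The letter $x$ has stops on both sides, since $p$ and $q$ are stops. It can move freely between the nearest stop on its left and the nearest stop on its right without affecting legality. *Sliding* $x$ from the left end of this range to the right end is a bijection $\bigsqcup_e L_e\to\bigsqcup_e R_e$. Hence
$$
\sum_e |L_e|=\sum_e|R_e| . \tag{2}
$$
We now compare $L_e$ with $R_e$ for each stop $e$.

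**(i) $e$ is one of the $b$ right tags of $x$.** Then $L_e$ is empty. Given a word of $R_e$, delete $e$ and, if $e\ne q$, write $e$ in place of $q$. This is a bijection onto $A_k$. Its inverse writes $q$ in place of $e$ (if $e\ne q$) and inserts $e$ just after $x$. So
$$|R_e|=|L_e|+|A_k|.$$

**(ii) $e$ is one of the $2c(k-1)$ links joining $x$ to a marker $y=x_j$ with $j<k$.** Then $x$ and $y$ are twins in the alphabet of $A_k$, that is, when $q$ is ignored. In a word of $R_e$, both $q$ and $y$ come after $xe$.

If $q$ is before $y$, apply the same operation as in (i):
$$
\cdots x\,e\cdots q\cdots y\cdots\quad\longmapsto\quad\cdots x\cdots e\cdots y\cdots .
$$
This is a bijection onto the half of $A_k$ in which $x$ precedes $y$, with the same inverse as in (i).

If $q$ is after $y$, swap $x$ and $y$, leaving $q$ alone, and then move $e$ to just before $x$:
$$
\cdots x\,e\cdots y\cdots q\cdots\quad\longmapsto\quad\cdots y\cdots e\,x\cdots q\cdots .
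$$
Call this a *jump*. The swap preserves the conditions on all tags and links other than $q$, and the conditions on $e$ and $q$ visibly hold on both sides. Every word of $L_e$ has the form on the right, and both steps can be undone. So the jump is a bijection onto $L_e$. Altogether,
$$|R_e|=|L_e|+\tfrac12|A_k|.$$

The remaining stops are handled by the mirror images of (i) and (ii), exchanging left with right, $p$ with $q$, and $A_{k-1}$ with $A_k$.

**(i′)** For each of the $a$ left tags of $x$, we have $|L_e|=|R_e|+|A_{k-1}|$.

**(ii′)** For $j>k$, the markers $x$ and $x_j$ are twins in the alphabet of $A_{k-1}$. So for each of the $2c(n-k)$ links from $x$ to such markers, $|L_e|=|R_e|+\frac12|A_{k-1}|$.

Substituting these four relations in (2) gives the lemma. ∎

*Proof of Theorem 1.* Let $P_n(a,b)=|W_n(a,b)|/N!$ be the proportion of words that are legal. The words of $A_0$ and $A_n$ have the same length, so applying Lemma 2 for $k=1,\dots,n$ gives
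$$
P_n(a+1,b)=P_n(a,b+1)\prod_{j=0}^{n-1}\frac{a+jc}{b+jc}. \tag{3}
$$

Now let $a=1$ and $n\ge1$, so that $N=n(b+(n-1)c)$. There are no left tags, so a legal word begins with one of the $n$ markers. The $b-1$ right tags of that marker may occupy any of the other positions, in $(N-1)!/(N-b)!$ ways. Delete the marker and these tags. Its $2c$ links to another marker are only required to precede that marker, so they become left tags. What remains is an arbitrary word of $W_{n-1}(2c+1,b)$, of length $N-b$. Hence
$$
|W_n(1,b)|=n\,\frac{(N-1)!}{(N-b)!}\,|W_{n-1}(2c+1,b)|,
$$
that is,
$$
P_n(1,b)=\frac{P_{n-1}(2c+1,b)}{b+(n-1)c}. \tag{4}
$$

Equation (3) lowers the first parameter until it is $1$, and (4) then lowers $n$. Together with $P_0=1$, they determine every $P_n(a,b)$.

Let $F_n(a,b)$ be the product over $j$ in (1). Then $F_0=1$. Also $F$ satisfies (3), because its denominator depends on $a$ and $b$ only through $a+b$. Finally, the products telescope to give
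$$
\frac{F_n(1,b)}{F_{n-1}(2c+1,b)}
=\frac{c!}{(nc)!}\cdot\frac{(b+(n-1)c-1)!}{(b+(n-1)c)!}\cdot\frac{(nc)!}{c!}
=\frac1{b+(n-1)c},
$$
so $F$ satisfies (4). Therefore $P=F$. ∎

## 3. The bijection

This section is not needed for Theorem 1. Here $c$ is a positive integer. Write $[m]=\{1,\dots,m\}$, and identify $[m]\times[m']$ with $[mm']$ lexicographically. Formula (1) says that $|W_n(a,b)|\cdot D=E$ for the integers
$$
D=\prod_{j=0}^{n-1}\frac{(a+b+(n+j-1)c-1)!}{(b+jc-1)!},\qquad
E=N!\prod_{j=0}^{n-1}(a+jc-1)!\,\frac{((j+1)c)!}{c!}.
$$

**Theorem 3.** The moves of Section 2 give an explicit bijection $W_n(a,b)\times[D]\to[E]$.

*Proof.* **Step 1: a bijection for Lemma 2.** The rule is to slide and jump to the right for as long as possible. Following paths in this way is a standard device, familiar from Garsia and Milne [4].

Form a directed graph on the disjoint union of all the sets $L_e$ and $R_e$. A word lying in two of these sets gives two vertices. The arrows from $L$-vertices to $R$-vertices are the slides. The arrows from $R$-vertices to $L$-vertices are the jumps of (ii) and the inverses of the mirror-image jumps of (ii′).

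Every vertex has at most one incoming and at most one outgoing arrow. A slide never decreases the number of markers before $x$, and every other arrow increases it. So the graph is a disjoint union of paths, each with at most $n-1$ jumps.

The last vertices of the paths are the $R$-vertices that do not jump. By (i) and (ii), they form

- $b$ copies of $A_k$, and
- for each $j<k$, $2c$ copies of the half of $A_k$ in which $x$ precedes $x_j$.

Swap $x$ and $x_j$ in the last $c$ of these $2c$ copies, and pair them in order with the first $c$. This makes $c$ whole copies of $A_k$. The last vertices are thereby identified with $A_k\times[b+(k-1)c]$. Symmetrically, the first vertices are identified with $A_{k-1}\times[a+(n-k)c]$. Matching the two ends of each path gives
$$
A_{k-1}\times[a+(n-k)c]\;\longleftrightarrow\;A_k\times[b+(k-1)c]. \tag{5}
$$

**Step 2: composition.** Let $r\ge1$, $\alpha\ge2$ and $\beta\ge1$. Use (5) with parameters $(r,\alpha-1,\beta)$ in place of $(n,a,b)$, from right to left, for $k=r,\dots,1$. We obtain a bijection
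$$
W_r(\alpha,\beta)\times\prod_{j=0}^{r-1}[\beta+jc]\;\longrightarrow\;W_r(\alpha-1,\beta+1)\times\prod_{j=0}^{r-1}[\alpha-1+jc]. \tag{6}
$$
With $M=r(\beta+(r-1)c)$, deletion of the first letter gives a bijection
$$
W_r(1,\beta)\times[\beta+(r-1)c]\;\longrightarrow\;W_{r-1}(2c+1,\beta)\times\left[\frac{M!}{(M-\beta)!}\right]. \tag{7}
$$
Here the index of the first marker and the given element of $[\beta+(r-1)c]$ together form an element of $[M]$. The positions of the deleted tags supply the remaining factor $(M-1)!/(M-\beta)!$.

Start from $(r,\alpha,\beta)=(n,a,b)$. Apply (6) when $\alpha>1$ and (7) when $\alpha=1$, until $r=0$ and the word is empty. The parameter $\beta$ increases by one at each use of (6) and is unchanged by (7). So $r$ drops from $j+1$ to $j$ when $\beta$ equals
$$\beta_j=a+b-1+2c(n-1-j).$$

For fixed $j$, an input factor $[\beta+jc]$ is therefore used exactly once for each $\beta$ with $b\le\beta\le\beta_j$. It is used by (6) when $\beta<\beta_j$, and by (7) when $\beta=\beta_j$. The sizes of all the input factors multiply to
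$$
\prod_{j=0}^{n-1}\frac{(a+b-1+(2n-2-j)c)!}{(b+jc-1)!}=D,
$$
as one sees by replacing $j$ with $n-1-j$ in the numerators.

The composite is thus a bijection from $W_n(a,b)\times[D]$ onto the product of the output factors. This is a product of sets of the form $[m]$, and its size is $E$ by Theorem 1. ∎

**Example.** Take $n=k=2$ and $a=b=c=1$. Write $x=x_2$ and $y=x_1$. Let $t$ be the extra left tag of $y$, and let $e,f$ be the two links. The swap exchanges $x$ with $y$ and $p$ with $t$. Here $|A_1|=40$ and $|A_2|=20$, and (5) is a bijection $A_1\to A_2\times[2]$. One of its paths is
$$
xtefyq\;\xrightarrow{\text{insert }p}\;pxtefyq\;\xrightarrow{\text{slide}}\;ptxefyq\;\xrightarrow{\text{jump}}\;tpyfexq\;\xrightarrow{\text{delete }q}\;tpyfex .
$$
The slide after the jump has length zero. The result lies in the copy of $A_2$ indexed by the tag $q$.
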